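# Signed Riesz particles collide only in pairs: strong well-posedness for all exponents and all dimensions d ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Meurs and Tardy proved that planar Brownian particles with charges ±1, force $z/|z|^2$ and removal upon collision form a strongly well-posed system in which all collisions are binary. They left open the extensions to Riesz forces $z/|z|^\alpha$ and to higher dimensions. We settle both, for every $\alpha>1$, every $d\ge2$ and arbitrary real charges, and we determine exactly when collisions occur. This includes the three-dimensional Coulomb force. For $\alpha>2$ the drift dominates the noise near a collision. The proof then rests on an Earnshaw-type theorem valid for all Riesz exponents.

## 1. Introduction

Fix $d\ge 2$, $N\ge2$, $\alpha>1$, $\gamma>0$ and nonzero real charges $b_1,\dots,b_N$. Let $B^1,\dots,B^N$ be independent Brownian motions in $\mathbb R^d$. We study

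$$
dX_t=dB_t+F(X_t)\,dt,\qquad F^i(x)=\sum_{j\ne i}a_{ij}\frac{x^{ij}}{|x^{ij}|^\alpha},\qquad x^{ij}=x^i-x^j,\quad a_{ij}=\gamma b_ib_j. \tag{1}
$$

The Coulomb force is the case $\alpha=d$. Put $m(x)=\min_{i\ne j}|x^{ij}|$, $m_t=m(X_t)$ and $\mathcal E=\{m>0\}$. From any $x\in\mathcal E$, equation (1) has a unique strong solution up to the time $\tau=\lim_n\inf\{t:m_t\le 1/n\}$. The problem is to understand what happens at $\tau$.

### Previous results

The strongest result we know is that of van Meurs and Tardy [1, Theorem 7.2], for $d=2$, $\alpha=2$ and $b_i=\pm1$. They prove that the system with removal has a unique global strong solution. Its collisions occur at distinct times, each involves exactly two particles of opposite sign, and they continue until only one sign is left. In [1, §1.7] they leave open the case of general $\alpha>1$ and the case $\alpha=2$, $d\ge3$.

For the same planar system without removal, weak solutions were constructed for $\gamma<1/2$ in [2]. Collisions in the planar Keller–Segel system are analysed in [3, 4]. Absence of collisions is known for repulsive Coulomb and Riesz systems [5, 6]. The range $\alpha<2$ is subcritical, and well-posedness there follows from general theory [7, 8]. Weak solutions for critical singularities of limited strength are studied in [9]. Nguyen and Serfaty [10] show that attractive Coulomb and super-Coulomb forces can produce collisions. We know of no classification of collisions, and no well-posedness theorem through them, when $\alpha>2$, $d\ge 2$ and $N\ge3$.

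### New results

Call a pair $\{i,j\}$ **reactive** if

$$
\alpha>2\ \text{ and }\ a_{ij}<0,\qquad\text{or}\qquad \alpha=2\ \text{ and }\ a_{ij}<-\tfrac{d-2}{2}.
$$

For $\alpha<2$ no pair is reactive.

**Theorem 1.** Let $x\in\mathcal E$.

**(a)** Almost surely on $\{\tau<\infty\}$, the limit $X_{\tau-}$ exists, exactly one pair of particles coincides in it, and this pair is reactive.

**(b)** If no pair is reactive, then $\tau=\infty$ a.s. If some pair is reactive, then $\mathbb P_x(\tau<\infty)=1$ when $\alpha=2$ or $d=2$, and $0<\mathbb P_x(\tau<\infty)<1$ when $\alpha>2$ and $d\ge3$.

**(c)** If $\alpha\ne2$ or $d=2$, part (a) holds for arbitrary nonzero real couplings $a_{ij}=a_{ji}$.

Part (c) includes purely attractive systems, such as Keller–Segel particles with the Newtonian force in $\mathbb R^3$. Its restriction is necessary; see the remark in Section 6.

We continue the motion by the following rule. When two particles $i<j$ meet, $j$ is deleted and $i$ continues from the collision point with charge $b_i+b_j$. If this charge is zero, $i$ is deleted too. For charges $\pm1$ this is the removal rule of [1]. Any rule may be prescribed for other collisions.

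A *global solution* is an adapted process with finitely many stopping times $0=\tau_0<\tau_1<\cdots$, the last of them infinite, with two properties.

- On $[\tau_k,\tau_{k+1})$ the living particles are distinct and solve (1) with their current charges.
- At each finite $\tau_{k+1}$ their left limits exist and are not all distinct, and the rule is applied to these limits.

**Theorem 2.** For all $d\ge2$, $\alpha>1$, $\gamma>0$, all nonzero real charges and all $x\in\mathcal E$, there is a pathwise unique global solution, and it is strong. Almost surely, each collision time involves exactly two particles, and they have opposite signs. For $N_+$ charges $+1$ and $N_-$ charges $-1$, the total number of collisions is as follows.

| Regime | Number of collisions |
|---|---|
| $\alpha<2$; or $\alpha=2$ and $\gamma\le\frac{d-2}2$ | $0$ a.s. |
| $\alpha=2$ and $\gamma>\frac{d-2}2$; or $\alpha>2$ and $d=2$ | $\min(N_+,N_-)$ a.s. |
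| $\alpha>2$ and $d\ge3$ | each of $0,\dots,\min(N_+,N_-)$ with positive probability |

Initial data that are random and independent of $B$ are covered by conditioning. The theorem of [1] is the case $d=\alpha=2$, $b_i=\pm1$. The case $\alpha<2$ is standard and is included for completeness. We do not address the mean-field question of [1].

### Method

For $\alpha=2$ we use scaling, squared Bessel processes and Girsanov decoupling of clusters, as in [1, 3, 4]. For $\alpha>2$ the first two tools are unavailable, and the proof has three parts.

1. The linearised flow has an expanding direction at *every* configuration (Section 3).
2. Hence the noisy system cannot keep its shape for more than a logarithmic number of natural time units (Section 4).
3. This forces a multiple collision to be asymptotically self-similar, and self-similar multiple collisions have probability zero (Section 5).

We borrow several ideas from other subjects. These are Graf's partition of configuration space [11], used for Hamiltonian collisions in [12]; volume and exit estimates near unstable orbits [13, 14]; self-similar variables as in [15]; and the Łojasiewicz method for perturbed gradient flows [16–18].

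**Conventions.** Unless stated otherwise, $c,C>0$ depend only on $d,N,\alpha,(a_{ij})$, and never on the starting point. Sections 2–5 use only that $a_{ij}=a_{ji}\neq0$. The function $m$ is $\sqrt2$-Lipschitz, and the $k$-th derivatives of $F$ are $O(m^{1-\alpha-k})$. Standard facts on martingales and Bessel processes are in [19].

## 2. Preliminaries

To *decouple* along a partition of the labels means to set $a_{ij}=0$ whenever $i,j$ lie in different blocks. The blocks then evolve as independent systems of the form (1). Write $\tilde F$ and $\tilde{\mathbb P}_x$ for the decoupled drift and law. Girsanov's theorem and the Cauchy–Schwarz inequality give the following.

**(G)** Let $\sigma\le\tau$ be a stopping time on path space with $\int_0^\sigma|F-\tilde F|^2(X_t)\,dt\le Q$. For every event $E$ determined by $(X_t)_{t<\sigma}$,
$$\mathbb P_x(E)^2\le e^Q\,\tilde{\mathbb P}_x(E),\qquad \tilde{\mathbb P}_x(E)^2\le e^Q\,\mathbb P_x(E).$$

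Taking $\tilde F=0$ and localising shows that $X_t$ has a density on $\{t<\tau\}$ for each $t>0$.

**The case $\alpha<2$.** Since $2\alpha-2<d$, we have $\sup_x\mathbb E|F(x+B_t)|^2\le Ct^{1-\alpha}$, which is integrable at $0$. By Khasminskii's lemma, $\int_0^T|F(x+B_t)|^2dt$ has all exponential moments. Girsanov's theorem then gives a solution on $[0,T]$ whose law is equivalent to Wiener measure. Independent Brownian particles do not meet when $d\ge2$, so $\tau=\infty$ a.s. From now on $\alpha\ge2$.

### Continuity at the collision time

The next lemma is a version of Graf's construction [11].

**Lemma 3.** There is a smooth map $\Pi:\mathbb R^{dN}\to\mathbb R^{dN}$ such that $x-\Pi(x)$ is bounded together with all its derivatives, and
$$(\nabla_i-\nabla_j)\Pi(x)=0,\qquad \Pi^i(x)=\Pi^j(x)\qquad\text{whenever }|x^{ij}|<1 .$$

*Proof.* For a partition $P$ of the labels, let $\pi_P$ be the orthogonal projection that replaces each position by the mean of its block. Put $\lambda=25N+3$. Let $P(x)$ minimise
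$$\phi_P(x)=|x-\pi_Px|^2-\lambda^{N-|P|},$$
with ties broken by a fixed order, and set $\Pi_0(x)=\pi_{P(x)}x$. Comparison with the partition into singletons gives $|x-\Pi_0(x)|^2\le\lambda^k$, where $k=N-|P(x)|$.

Suppose that $|x^{ij}|\le3$ and that $i,j$ lie in different blocks of $P(x)$. All points of these two blocks are within $5\lambda^{k/2}$ of $x^i$. Merging the blocks gives a partition $P'$ with
$$\phi_{P'}(x)\le(25N+1)\lambda^k-\lambda^{k+1}<-\lambda^k\le\phi_{P(x)}(x),$$
a contradiction. So on $\{|x^{ij}|\le3\}$ every minimiser joins $i$ and $j$.

For a partition joining $i$ and $j$, the vector $\pi_Px$ depends on $(x^i,x^j)$ only through $x^i+x^j$. The same holds for $\phi_P(x)-|x|^2$. Hence on $\{|x^{ij}|\le3\}$ the map $\Pi_0$ depends on $(x^i,x^j)$ only through $x^i+x^j$, and $\Pi_0^i=\Pi_0^j$. Now convolve $\Pi_0$ with an even mollifier supported in the unit ball. ∎

**Lemma 4.** Almost surely on $\{\tau<\infty\}$, the limit $X_{\tau-}$ exists. Set $X_t=X_{\tau-}$ for $t\ge\tau$. Then
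$$\mathbb E_x\sup_{u\le t}|X_u-x|\le C(t^{1/\alpha}+t^{1/2}). \tag{2}$$
If $\alpha>2$, then $X$ is a.s. $1/\alpha$-Hölder on bounded intervals.

*Proof.* The generator is
$$\mathcal L=\tfrac12\Delta+\sum_{i<j}a_{ij}|x^{ij}|^{-\alpha}\,x^{ij}\cdot(\nabla_i-\nabla_j).$$
For $\Pi_\varepsilon=\varepsilon\Pi(\cdot/\varepsilon)$, Lemma 3 gives $|\mathcal L\Pi_\varepsilon|\le C(\varepsilon^{-1}+\varepsilon^{1-\alpha})$. By Itô's formula, for $t\le t'<\tau$,
$$|X_{t'}-X_t|\le C\varepsilon+C(\varepsilon^{-1}+\varepsilon^{1-\alpha})(t'-t)+|M^\varepsilon_{t'}-M^\varepsilon_t|.$$
Here $M^\varepsilon$ is a Brownian integral, stopped at $\tau$, whose integrand is bounded uniformly in $\varepsilon$. Letting $t,t'\uparrow\tau$ and then $\varepsilon\downarrow0$ along a sequence shows that the limit exists. The choice $\varepsilon=\max(t^{1/\alpha},t^{1/2})$ gives (2).

Let $\alpha>2$ and $\varepsilon=2^{-k/\alpha}$. The probability that $M^\varepsilon$ oscillates by more than $\varepsilon$ on a given interval of length $2^{-k}$ is at most $C\exp(-c2^{k(1-2/\alpha)})$. Borel–Cantelli over the dyadic subintervals of $[0,T]$ gives the Hölder bound. ∎

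### Reduction to total collapse

A system undergoes *total collapse* if $\tau<\infty$ and all its particles coincide at time $\tau$.

For $N=2$, the process $r=|X^{12}|/\sqrt2$ solves
$$dr=dW+\Big(\frac{d-1}{2r}+2^{1-\alpha/2}a_{12}\,r^{1-\alpha}\Big)dt .$$
For $\alpha=2$ this is a Bessel process of dimension $d+2a_{12}$. For $\alpha>2$ and $a_{12}>0$ it dominates a Bessel process of dimension $d$. For $\alpha>2$ and $a_{12}<0$ its drift is negative near $0$. So a non-reactive pair never collides. For a reactive pair, $r$ hits $0$ before any given higher level with positive probability.

The collision time of a pair has no finite atoms. Indeed, by the strong Markov property it is the sum of two independent times, the first being the hitting time of $r_0/2$. That time has no finite atoms, because $r_t$ has a density.

**Lemma 5.** Suppose that total collapse has probability zero for every subsystem of at least three particles, evolving on its own. Then Theorem 1(a) holds.

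*Proof.* On $\{\tau<\infty\}$, group the labels according to their positions at time $\tau$. Distances between different groups are bounded below on $[0,\tau]$. So fix a partition $P$ and numbers $T,\varepsilon>0$, and consider the event that $\tau<T$, the groups form $P$, and these distances stay above $\varepsilon$.

Suppose this event has positive probability. By (G) it also has positive probability after decoupling along $P$. On it, all non-singleton blocks undergo total collapse at the same time. By hypothesis, each of them must be a reactive pair. There can be only one such block, since their collision times are independent and have no finite atoms. ∎

**Lemma 6.** Let $\{i,j\}$ be reactive and let $r,L>0$. There is $p>0$ such that, whenever $m(x)\ge4r$ and $|x^{ij}|\le L$,
$$\mathbb P_x\big(\tau<\infty\text{ and }\{i,j\}\text{ is the only coinciding pair in }X_\tau\big)\ge p .$$

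*Proof.* Move particle $i$ along the segment towards $x^j$, stopping at distance $r/8$ from $x^j$. Replace each chord through one of the disjoint balls $\bar B(x^l,r)$, $l\ne i,j$, by a shortest arc on its boundary. Keep the other particles fixed. This path has length at most $2L$, and $m\ge r/8$ along it. Run it at constant speed during $[0,1]$. By the Cameron–Martin theorem and (G), $X$ stays within $r/100$ of it with probability bounded below uniformly in $x$.

At time $1$ we then have $|X^{ij}|\le r/4$. Decouple into $\{i,j\}$ and singletons. Now $|X^{ij}|$, the midpoint of the pair and the other particles are independent. For a suitable fixed $T$, the following has probability bounded below: $|X^{ij}|$ hits $0$ within time $T$ and before reaching $r/2$, while the midpoint and the other particles move by less than $r/4$. The bound is uniform because the worst starting distance is $r/4$, by the strong Markov property. On this event all other distances stay above $2r$, so (G) applies again. ∎

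## 3. Instability of Riesz configurations

Fix $x\in\mathcal E$ and put $w_{ij}=a_{ij}|x^{ij}|^{-\alpha}$ and $e_{ij}=x^{ij}/|x^{ij}|$. For $u\in\mathbb R^N$ and $v\in(\mathbb R^d)^N$ define
$$A(u)=\sum_{i<j}w_{ij}(u_i-u_j)^2,\qquad \mathbf A(v)=\sum_{i<j}w_{ij}|v^{ij}|^2,\qquad \mathbf S(v)=\sum_{i<j}w_{ij}(e_{ij}\cdot v^{ij})^2 .$$
We identify quadratic forms with symmetric matrices. The Jacobian $F'(x)$ is symmetric, with quadratic form $q=\mathbf A-\alpha\mathbf S$. Write $u\otimes\xi=(u_i\xi)_i$ for $\xi\in\mathbb R^d$. For every orthonormal basis $(\mathbf e_k)$ of $\mathbb R^d$,
$$\sum_k q(u\otimes\mathbf e_k)=(d-\alpha)A(u). \tag{3}$$

For $\alpha=d$ the next statement is Earnshaw's theorem. For other exponents the trace of $F'$ need not vanish, and a different argument is required.

**Theorem 7.** For every $x\in\mathcal E$, the matrix $F'(x)$ has a positive eigenvalue. Moreover, there is $\mu>0$ such that its largest eigenvalue is at least $\mu\, m(x)^{-\alpha}$ for all $x\in\mathcal E$.

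*Proof.* Suppose that $q\le0$. If $\alpha=d$, then $q$ has trace zero by (3), so $q=0$. This is impossible, since its off-diagonal blocks $-w_{ij}(I-\alpha e_{ij}e_{ij}^T)$ are nonzero.

Let $\alpha\ne d$. By (3), $A$ is semidefinite. We claim that $\ker A$ is stable under multiplication by coordinate functions. Take $u\in\ker A$ and define $p^i=u_ix^i$.

By (3) and $q\le0$, we have $q(u\otimes\xi)=0$ for all $\xi$, so $u\otimes\xi\in\ker q$. This vector also lies in $\ker\mathbf A$, and hence in $\ker\mathbf S$. Pairing it with the vector equal to $\xi$ at particle $i$ and zero elsewhere gives
$$\sum_{j\ne i}w_{ij}(u_i-u_j)(e_{ij}\cdot\xi)^2=0\qquad\text{for all } i \text{ and }\xi. \tag{4}$$

Let $\Omega$ be an antisymmetric $d\times d$ matrix. Then $\omega_{ij}:=e_{ij}\cdot\Omega x^i=e_{ij}\cdot\Omega x^j$, so $\omega_{ij}^2=\omega_{ji}^2$. Take $\xi=\Omega x^i$ in (4), multiply by $u_i$ and sum over $i$. With $\Omega p=(\Omega p^i)_i$, this gives
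$$0=\sum_{i<j}w_{ij}(u_i-u_j)^2\omega_{ij}^2=\mathbf S(\Omega p).$$

Now sum over $\Omega=\mathbf e_k\mathbf e_l^T-\mathbf e_l\mathbf e_k^T$, $k<l$. For a unit vector $e$ we have
$$\sum_\Omega(e\cdot\Omega z)^2=|z|^2-(e\cdot z)^2,\qquad \sum_\Omega|\Omega z|^2=(d-1)|z|^2.$$
The first identity yields $\mathbf S(p)=\mathbf A(p)$. Therefore
$$0\ge q(p)=(1-\alpha)\mathbf A(p),\qquad 0\ge\sum_\Omega q(\Omega p)=(d-1)\mathbf A(p).$$
Since $\alpha>1$ and $d>1$, we get $\mathbf A(p)=0$. As $A$ is semidefinite, each coordinate of $p$ lies in $\ker A$. This proves the claim.

The constant vector lies in $\ker A$. Hence so does $(P(x^i))_i$ for every polynomial $P$. The points $x^i$ are distinct, so $\ker A=\mathbb R^N$. This contradicts $w_{ij}\ne0$.

Suppose the uniform bound fails. By homogeneity there are $x_n$ with $m(x_n)=1$ for which the largest eigenvalue tends to $0$. Pass to a subsequence along which a fixed pair $\{i,j\}$ has distance $1$, and each $x_n^{kl}$ converges or tends to infinity. Let $K$ be the set of labels at bounded distance from particle $i$. The principal block of $F'(x_n)$ indexed by $K$ converges to the Jacobian of the subsystem $K$ at a collision-free configuration. That Jacobian has a positive eigenvalue, a contradiction. ∎

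Let $V=\{x:\sum_ix^i=0\}$ and $D=\dim V=d(N-1)$. The drift takes values in $V$ and is translation invariant. In particular, the eigenvector in Theorem 7 lies in $V$.

If $F(z)=-z/\alpha$, then $(t_0-t)^{1/\alpha}z$ is a self-similar collapse of the noiseless system. Changing $t_0$ gives one unstable direction. The next lemma gives a second.

**Lemma 8.** Let $N\ge3$, $z\in V\cap\mathcal E$ and $F(z)=-z/\alpha$. Then the positive eigenvalues of $J=F'(z)+I/\alpha$ on $V$ have sum greater than $1$.

*Proof.* Homogeneity gives $F'(z)z=(1-\alpha)F(z)$, so $Jz=z$. Suppose there is no second positive eigenvalue, counting multiplicity. Then
$$J(v)\le (v\cdot z)^2/|z|^2\qquad\text{for all }v\in V. \tag{5}$$
The coordinates $z_k=(z^i\cdot\mathbf e_k)_i\in\mathbb R^N$ satisfy $Az_k=-z_k/\alpha$. Let $u$ be a nonzero one. By (3) and (5),
$$|u|^2=\sum_kJ(u\otimes\mathbf e_k)\le\sum_k\frac{(u\cdot z_k)^2}{|z|^2}\le|u|^2 .$$
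Equality in the Cauchy–Schwarz inequality shows that every $z_k$ is a multiple of $u$. So the particles lie on a line, with unit direction $e$.

Choose a unit vector $e'\perp e$. Choose $u'\ne0$ orthogonal to $u$ and to the constants, which is possible since $N\ge3$. Both $u'\otimes e$ and $u'\otimes e'$ lie in $V$ and are orthogonal to $z$. We have $q(u'\otimes e)=(1-\alpha)A(u')$ and $q(u'\otimes e')=A(u')$. Hence
$$J(u'\otimes e)+(\alpha-1)J(u'\otimes e')=|u'|^2>0,$$
contradicting (5). ∎

## 4. The system cannot keep its shape for long

In Sections 4 and 5 we assume $\alpha>2$. We replace $x$, $X$ and $B$ by their orthogonal projections onto $V$. Equation (1) is unchanged, and total collapse now means $X_\tau=0$. Put
$$s=\alpha-2,\qquad H(x)=\frac1s\sum_{i<j}a_{ij}|x^{ij}|^{-s}.$$
Then $F=-\nabla H$ and $x\cdot F(x)=sH(x)$.

**Lemma 9.** Let $M$ be a symmetric operator on $V$. Let $V=E_+\oplus E_-$ be an orthogonal $M$-invariant splitting, with $k=\dim E_+\ge1$ and $M_\pm=M|_{E_\pm}$. Assume that every eigenvalue of $M_+$ exceeds every eigenvalue of $M_-$ by more than $2\eta>0$.

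For $t\in[t_1,t_2]$, let $U_t\subset V\cap\mathcal E$ be closed balls of radii $r_t$, depending continuously on $t$. Let $\theta(t)>0$ be continuous, and assume $\|F'-\theta(t)M\|\le\eta\theta(t)$ on $U_t$.

Given a continuous path $\omega$ in $V$ with $\omega_{t_1}=0$, let $S(\omega)$ be the set of $z$ for which the solution of
$$z_t=z+\omega_t+\int_{t_1}^tF(z_u)\,du$$
satisfies $z_t\in U_t$ throughout $[t_1,t_2]$. Then
$$\operatorname{Leb}S(\omega)\le C\,r_{t_1}^{D-k}\,r_{t_2}^k\exp\Big(-(\operatorname{tr}M_+-2k\eta)\int_{t_1}^{t_2}\theta\Big).$$

*Proof.* Since the balls are convex, the difference of two such solutions satisfies $\dot v=\theta(M+R_t)v$ with $\|R_t\|\le\eta$. So does the derivative of such a solution with respect to its initial point. Write $v=v_++v_-$. When $|v_+|=|v_-|\ne0$, the gap assumption gives
$$\frac{d}{dt}\big(|v_+|^2-|v_-|^2\big)>0.$$
Hence the cone $\{|v_-|<|v_+|\}$ is forward invariant.

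Fix $z_-$. By cone invariance, the map $z_+\mapsto(z_{t_2})_+$ is injective on the corresponding slice of $S(\omega)$. Also $J_t=\partial(z_t)_+/\partial z_+$ is invertible, and $\partial(z_t)_-/\partial z_+=G_tJ_t$ with $\|G_t\|\le1$. With $\pi_+$ the projection onto $E_+$,
$$\dot J_t=\theta\big(M_++\pi_+R_t(I+G_t)\big)J_t .$$
Liouville's formula gives $\det J_{t_2}\ge\exp\big((\operatorname{tr}M_+-2k\eta)\int\theta\big)$. The image of the slice lies in a $k$-dimensional ball of radius $r_{t_2}$. Apply the change of variables formula and integrate over $z_-$. ∎

Put $\eta_0=\mu/(8D)$. Fix $\delta\in(0,1/20)$ such that, for all $z\in\mathcal E$,
$$\|F'(z')-F'(z)\|\le\eta_0\,m(z)^{-\alpha}\qquad\text{whenever }|z'-z|\le4\delta m(z). \tag{6}$$

For an integer $n\ge2$, an **$n$-tube** consists of an interval $[t_1,t_2]\subset[0,n]$, a point $z\in V$ with $1/n\le m(z)\le n$, and a function $\rho$. We allow two kinds.

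- *Static:* $\rho\equiv1$ and $|z-x|\le n$, where $x$ is the starting point.
- *Shrinking:* $\rho(t)=(t_0-t)^{1/\alpha}$ with $t_2+1/n\le t_0\le n$, and $|z|\le n$.

In both cases $1/n\le\rho\le n$ on $[t_1,t_2]$. The *duration* of the tube is
$$\Lambda=\int_{t_1}^{t_2}\big(\rho(t)m(z)\big)^{-\alpha}dt .$$
We say that $X$ *follows it with width $w$* if $t_2<\tau$ and $|X_t/\rho(t)-z|\le w\,m(z)$ on $[t_1,t_2]$.

**Proposition 10.** There are a constant $C_0$ and a random integer $n_0$, with $\sup_x\mathbb P_x(n_0>n)\le C/n$, such that the following holds. For all $n\ge n_0$, every $n$-tube that $X$ follows with width $2\delta$ has duration at most $C_0\log n$.

The conclusion holds for all tubes simultaneously. It can therefore be applied to tubes that depend on the whole path, for instance with $t_0=\tau$.

*Proof.* First fix one $n$-tube with $\Lambda>1$. We show that
$$\mathbb P_x(X\text{ follows it with width }4\delta)\le Cn^Ce^{-\mu\Lambda/8}. \tag{7}$$

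By Theorem 7, $M=m(z)^\alpha F'(z)$ has an eigenvalue at least $\mu$. The interval $(\mu/2,\mu)$ therefore contains an open subinterval of length $\mu/(2D)>2\eta_0$ free of eigenvalues. Let $E_+$ be spanned by the eigenvectors above this gap. Then $\operatorname{tr}M_+-2k\eta_0\ge\mu/4$. By (6) and homogeneity, Lemma 9 applies with
$$U_t=\rho(t)\bar B(z,4\delta m(z)),\qquad\theta=(\rho\, m(z))^{-\alpha}\le n^{2\alpha}.$$

Put $h=n^{-4\alpha}$. The interval $[t_1,t_1+h]$ contributes at most $1$ to $\Lambda$. Condition on the increments $\omega$ of $B$ after time $t_1+h$, which are independent of the past. If the tube is followed, then $X_{t_1+h}$ lies in a set $S(\omega)$ of measure at most $Cn^{2D}e^{-\mu\Lambda/4}$.

Inside the tube $m\ge n^{-2}/2$, so $h|F|^2\le C$. Apply (G) on $[t_1,t_1+h]$ with $\tilde F=0$, stopping on exit from the tube. The Gaussian density bound shows that the probability in (7) is at most
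$$C\big(h^{-D/2}n^{2D}e^{-\mu\Lambda/4}\big)^{1/2}.$$
This proves (7).

Now suppose that $X$ follows some $n$-tube with width $2\delta$ and duration $\Lambda>C_0\log n$. Round $z,t_0,t_1,t_2$ to grids of mesh $n^{-4\alpha}$, rounding $t_1$ up and $t_2$ down. This changes $z$ and $X_t/\rho(t)$ by $O(n^{2-4\alpha})=o(1/n)$. For large $n$, the result is a $2n$-tube that is followed with width $4\delta$ and has duration at least $\Lambda/2-1$.

There are at most $n^C$ rounded tubes. By (7), if $C_0$ is large enough, the probability that some rounded tube of duration at least $\frac12C_0\log n-1$ is followed is at most $Cn^{-2}$. Summing over $n$ completes the proof. ∎

We now turn this into energy dissipation. Fix $\beta\in(1/\alpha,1/2)$ and put
$$g(m)=\frac{m^{-s}}{\log(1/m)}.$$
This function is decreasing near $0$ and tends to infinity there.

**Lemma 11.** Fix $T\ge1$. There is a random $m_*>0$, with $\sup_x\mathbb P_x(m_*<\varepsilon)\to0$ as $\varepsilon\to0$, with the following properties. Let $t<t'<\tau$ and $t'\le T$, and suppose that $m_u\le m_*$ on $[t,t']$.

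**(a)** If $|X_u-X_t|\le\delta m_t$ for all $u\in[t,t']$, then $t'-t\le2C_0m_t^\alpha\log(1/m_t)$.

**(b)** Otherwise, $H(X_{t'})\le H(X_t)-c\max_{u\in[t,t']}g(m_u)$.

*Proof.* Let $\Gamma$ be the maximum of $T$, $n_0$, $\sup_{u\le T}|X_u-x|$ and the $\beta$-Hölder constant of $B$ on $[0,T]$. The laws of $\Gamma$ are tight uniformly in $x$. We take $m_*\le1/\Gamma$ to be a sufficiently small positive nonincreasing function of $\Gamma$.

Part (a) is Proposition 10 for the static tube with $z=X_t$ and $n=\lceil1/m_t\rceil$.

For (b), first consider an interval as in (a), and write $m=m_t$. Fix $0<\kappa<\alpha\beta-1$. By (a) and the choice of $m_*$, we have $|B_u-B_t|\le m^{1+\kappa}\le\delta m/2$ on this interval. The path $Z_u=X_u-(B_u-B_t)$ satisfies $\dot Z=F(X)$, so
$$\frac d{du}H(Z)=-|\dot Z|^2+\big(F(X)-F(Z)\big)\cdot\dot Z\le-\tfrac12|\dot Z|^2+Cm^{2-2\alpha+2\kappa}.$$
Also $|H(X_{t'})-H(Z_{t'})|\le Cm^{\kappa-s}$. Integrating, and using (a) and the Cauchy–Schwarz inequality, we get
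$$H(X_{t'})-H(X_t)\le-\frac{|Z_{t'}-Z_t|^2}{2(t'-t)}+Cm^{\kappa-s}. \tag{8}$$
Note that $m^{\kappa-s}=o(g(m))$. If $|X_{t'}-X_t|=\delta m$, then $|Z_{t'}-Z_t|\ge\delta m/2$. In that case, by (a), the right side of (8) is at most $-cg(m)$.

Now cut the interval in (b) into steps. A step that starts at time $u$ ends when $X$ first reaches distance $\delta m_u$ from $X_u$. There are finitely many complete steps, at least one, possibly followed by an incomplete step. Within a step, $m$ changes by a factor of at most $2$.

Each complete step lowers $H$ by at least a constant times the maximum of $g(m)$ over that step. By (8), the incomplete step raises $H$ by $o(g(m))$, which is absorbed by the preceding step. This proves (b). ∎

## 5. No total collapse when α > 2

We use the following form of the Łojasiewicz inequality.

**(Ł)** Let $U$ be a bounded open set and let $\varphi:U\to(0,\infty)$ be $C^1$. Assume that $\varphi$ is definable in the real field expanded by the real power functions. Then there are $c>0$ and $\chi\in[1/2,1)$ such that $|\nabla\varphi|\ge c\varphi^\chi$ wherever $\varphi<c$.

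Indeed, by Miller [17] this structure is o-minimal and polynomially bounded, and its nonzero one-variable germs are asymptotic to multiples of powers. Kurdyka's theorem [16, Theorem 1] gives a positive, strictly increasing, definable $C^1$ function $\Psi$ with $|\nabla(\Psi\circ\varphi)|\ge c$ wherever $\varphi$ is small. Then $\Psi'(t)\sim c't^{-\chi}$ as $t\downarrow0$, and $\chi<1$ because $\Psi$ is bounded near $0$. We may increase $\chi$ to be at least $1/2$. No regularity of $\varphi$ at $\partial U$ is required.

**Proposition 12.** If $\alpha>2$ and $N\ge3$, total collapse has probability zero.

*Proof.* In Steps 1–3 we fix a path with $\tau<\infty$ and $X_\tau=0$, outside a null set. Constants in these steps may depend on the path. By Lemma 4,
$$|X_t|\le C(\tau-t)^{1/\alpha}. \tag{9}$$

**Step 1. For every $\varepsilon>0$, we have $m_t\ge(\tau-t)^{1/\alpha+\varepsilon}$ for $t$ close to $\tau$.**

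Take an integer $T>\tau$ in Lemma 11, and fix $t_*<\tau$ after which $m\le m_*$. Since $m_t\to0$, the path leaves $\bar B(X_{t_*},\delta m_{t_*})$ before $\tau$. By Lemma 11(b), for $t$ close to $\tau$ and all $t'\in[t,\tau)$,
$$H(X_{t'})\le H(X_{t_*})-cg(m_t)\le-\tfrac c2g(m_t).$$

Itô's formula gives $d|X|^2=(D+2sH(X))\,dt+d\mathcal M$, where $\mathcal M=2\int X\cdot dB$. By (9),
$$\langle\mathcal M\rangle_\tau-\langle\mathcal M\rangle_t\le C(\tau-t)^{1+2/\alpha}.$$
Write $\mathcal M$ as a time-changed Brownian motion. Brownian paths are locally Hölder with exponent $2/(\alpha+2)<1/2$, so $|\mathcal M_\tau-\mathcal M_t|\le C(\tau-t)^{2/\alpha}$.

Integrating Itô's formula from $t$ to $\tau$ now gives $(\tau-t)g(m_t)\le C(\tau-t)^{2/\alpha}$. Thus $g(m_t)\le C(\tau-t)^{-s/\alpha}$, which proves the claim.

**Step 2. The rescaled path has finite length.**

Write $t=\tau-e^{-u}$ and define
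$$Y(u)=e^{u/\alpha}X_t,\qquad y(u)=e^{u/\alpha}(X_t-B_t+B_\tau),\qquad\Phi(y)=H(y)-\frac{|y|^2}{2\alpha}.$$
Put $\nu=(\beta-1/\alpha)/2\in(0,1)$. By (9), Step 1 and the Hölder continuity of $B$, for large $u$,
$$|y|\le C,\qquad|y-Y|\le Ce^{-2\nu u},\qquad m(y)\ge e^{-\nu u/(2\alpha)}. \tag{10}$$
The path $y$ is $C^1$, with $y'=y/\alpha+F(Y)$. By (10), $|F(Y)-F(y)|\le Ce^{-3\nu u/2}$. So for large $u$,
$$|y'+\nabla\Phi(y)|\le e^{-\nu u}.$$

Set
$$\Theta(u)=\Phi(y(u))+\frac{e^{-2\nu u}}{2\nu},\qquad \zeta(u)=|\nabla\Phi(y(u))|+e^{-\nu u}.$$
Then $|y'|\le\zeta$ and $\Theta'\le-\zeta^2/4$. So $\Theta$ decreases strictly to a limit $\ell$. We also have $\frac12(|y|^2)'=s\Theta+O(1)$. Since $|y|^2$ cannot tend to $-\infty$, the limit $\ell$ is finite.

Apply (Ł) to $\Phi-\ell$ on $\{z\in V\cap\mathcal E:|z|<R,\ \Phi(z)>\ell\}$, with $R>\sup|y|$. Since $\chi\ge1/2$, for large $u$,
$$(\Theta-\ell)^\chi\le(\Phi(y)-\ell)_+^\chi+Ce^{-2\chi\nu u}\le C\zeta .$$
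Therefore $-\big((\Theta-\ell)^{1-\chi}\big)'\ge c\zeta$, and
$$\int^\infty|y'|\,du\le\int^\infty\zeta\,du<\infty. \tag{11}$$
In particular, $y$ and $Y$ converge to a common limit $y_\infty$.

**Step 3. The limit $y_\infty$ is collision-free.**

Suppose that $m(y_\infty)=0$. Start from a large $u_0$. Put $\varepsilon_k=m(y(u_k))$, and let $u_{k+1}$ be the first $u>u_k$ with $|y(u)-y(u_k)|=\delta\varepsilon_k$. These times are finite because $m(y)\to0$. They tend to infinity because $y$ is continuous and $m(y)>0$. By (11), $\sum_k\varepsilon_k<\infty$.

By (10), for large $k$ we have $|Y(u)-y(u_k)|\le2\delta\varepsilon_k$ on $[u_k,u_{k+1}]$. So, on the corresponding time interval, $X$ follows with width $2\delta$ the shrinking tube with $t_0=\tau$ and $z=y(u_k)$. By (10) again, this is an $n$-tube for $n=\lceil e^{u_{k+1}}\rceil$. Its duration is $\varepsilon_k^{-\alpha}(u_{k+1}-u_k)$. Proposition 10 gives
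$$1-\frac{u_k}{u_{k+1}}\le2C_0\,\varepsilon_k^\alpha\qquad\text{for large }k.$$
The right side is summable, so $\prod_k u_k/u_{k+1}>0$. This contradicts $u_k\to\infty$.

Hence $y_\infty\in\mathcal E$. By (11), $\nabla\Phi(y_\infty)=0$. We have shown that, almost surely on total collapse, $X_t/(\tau-t)^{1/\alpha}$ converges to a point of
$$\mathcal Z=\{z\in V\cap\mathcal E:F(z)=-z/\alpha\}.$$

**Step 4. Such convergence has probability zero.**

For $z\in\mathcal Z$ let $M=F'(z)$, and let $E_+$ be spanned by its eigenvectors with eigenvalue greater than $-1/\alpha$. By Lemma 8, we can choose $\eta>0$ so small that the gap condition of Lemma 9 holds and
$$p:=\operatorname{tr}M_++k/\alpha-2k\eta>1 .$$
Choose $r_z>0$ such that $\bar B(z,2r_z)\subset\mathcal E$ and $\|F'-M\|\le\eta$ on this ball.

Countably many of the open balls $B(z,r_z)$ cover $\mathcal Z$. So it suffices to fix $z$, a time $t_1>0$ and a compact interval $I\subset(t_1,\infty)$, and to show that the event
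$$E=\big\{\tau\in I,\ \ X_t/(\tau-t)^{1/\alpha}\in B(z,r_z)\text{ for all }t\in[t_1,\tau)\big\}$$
is null. Constants may now depend on $z,t_1,I$.

For small $h>0$, round $\tau$ up to a multiple $t_0$ of $c_zh$, where $c_z\in(0,1)$ is a small constant. There are $O(1/h)$ possible values of $t_0$. For $t\le t_0-h$ we have $(\tau-t)/(t_0-t)\in[1-c_z,1]$. So, if $c_z$ is small enough, on $E$ we have
$$X_t\in(t_0-t)^{1/\alpha}\bar B(z,2r_z)\qquad\text{for all }t\in[t_1,t_0-h].$$

Let $\omega$ denote the increments of $B$ after $t_1$. For each value of $t_0$, apply Lemma 9 with $\theta(t)=1/(t_0-t)$. It confines $X_{t_1}$ to a set, determined by $\omega$ and $t_0$, of measure at most
$$Ch^{k/\alpha}\,h^{\operatorname{tr}M_+-2k\eta}=Ch^p.$$
The union $S_h(\omega)$ of these sets has measure $O(h^{p-1})$.

Thus on $E$, the point $X_{t_1}$ lies in the intersection of the sets $S_h(\omega)$ along a sequence $h\to0$, which is a Lebesgue null set. But $X_{t_1}$ has a density on $\{t_1<\tau\}$, and $\omega$ is independent of the past. By Fubini's theorem, $\mathbb P_x(E)=0$. ∎

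Together with Lemma 5, this proves Theorem 1(a) and (c) for $\alpha>2$.

## 6. The case α = 2, and the occurrence of collisions

We return to the unprojected process. For $\alpha=2$, consider a subsystem $K$ evolving on its own, with barycentre $\bar X^K$. Itô's formula shows, as in [1, 3], that $\sum_{i\in K}|X^i-\bar X^K|^2$ agrees, until the subsystem's lifetime, with a squared Bessel process of dimension
$$\delta_K=d(|K|-1)+2\sum_{i<j,\ i,j\in K}a_{ij}. \tag{12}$$
Such a process hits $0$ a.s. if $\delta_K<2$, and a.s. never does if $\delta_K\ge2$.

**Lemma 13.** For every $\alpha\ge2$,
$$\lim_{r\to0}\ \sup_{x\in\mathcal E}\ \mathbb P_x\big(\tau>1\text{ and }m_t<r\text{ for all }t\le1\big)=0 .$$

*Proof for $\alpha>2$.* The function $\psi(x)=|x-\Pi(x)|^2$ is bounded together with its derivatives. By Lemma 3, $(\nabla_i-\nabla_j)\psi=2x^{ij}$ when $|x^{ij}|<1$. Hence $\mathcal L\psi=2sH+O(1)$. By Itô's formula,
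$$I_*=\sup_{t<1\wedge\tau}\Big|\int_0^tH(X_u)\,du\Big|\qquad\text{satisfies}\qquad\mathbb E_xI_*\le C .$$

Suppose that the event in the statement occurs, with $r$ small and $r\le m_*$. By Lemma 11(a), part (b) of that lemma applies to $[t,t+1/2]$ for every $t\le1/2$. Thus $H(X_t)-H(X_{t+1/2})\ge cg(r)$. Integrating over $t\in[0,1/2]$ gives $3I_*\ge cg(r)/2$. So the probability is at most $\mathbb P_x(m_*<r)+C/g(r)$, which tends to $0$ uniformly in $x$.

*Proof for $\alpha=2$.* Fix $\varepsilon>0$. For $|K|\ge2$ and $\ell,\eta\in(0,1]$, let $O_{K,\ell}$ be the set of configurations in which the cluster $K$ has diameter at most $N\eta\ell$ and lies at distance at least $\ell$ from all other particles. We claim that, for $\eta$ small enough,
$$\mathbb E_x\int_0^{1\wedge\tau}\mathbf 1\{X_t\in O_{K,\ell}\}\,dt\le4\varepsilon\qquad\text{for all }x,K,\ell. \tag{13}$$

By (2), choose $h\le1$ with $\sup_x\mathbb P_x(\sup_{t\le h}|X_t-x|\ge1/4)\le\varepsilon$. For $x\in O_{K,1}$ and $0<t\le h$, decoupling $K$ from the other particles gives
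$$\mathbb P_x(t<\tau,\ X_t\in O_{K,1})\le\varepsilon+C\,\mathbb P(0<R_t\le N^3\eta^2)^{1/2}.$$
Here $R$ is a squared Bessel process of dimension $\delta_K$, stopped at $0$, with $R_0\le N^3\eta^2$.

By scaling, the last probability is that of being in $(0,1]$ at time $t/(N^3\eta^2)$, starting from a point of $(0,1]$. It tends to $0$ as $\eta\to0$, uniformly in the starting point. For $\delta_K<2$ this follows from absorption. For $\delta_K\ge2$ it follows by comparison with the unstopped process started at $0$.

So for small $\eta$, the expected time spent in $O_{K,1}$ before $h\wedge\tau$ is at most $2\varepsilon h$. By the strong Markov property this holds from every starting point. By scaling, the expected time spent in $O_{K,\ell}$ before $\tau$, in any window of length $h\ell^2$, is at most $2\varepsilon h\ell^2$. Summing over windows gives (13).

Now let $m(x)<\eta^{N-1}$. For $0\le j\le N-1$, join two particles when their distance is less than $\eta^j$, and let $P_j$ be the partition into connected components. These $N$ partitions are nested, and each has between $1$ and $N-1$ blocks. So $P_j=P_{j+1}$ for some $j$. Any non-singleton block $K$ of this partition satisfies $x\in O_{K,\eta^j}$. By (13), the probability in the statement is at most $4N2^N\varepsilon$ for $r\le\eta^{N-1}$. ∎

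By (2) and Lemma 13, we can fix $L,r>0$ with the following property. From every $x\in\mathcal E$, with probability at least $1/2$,
$$\sup_{t\le1}|X_t-x|\le L,\qquad\text{and either }\tau\le1\text{ or }m_t\ge4r\text{ for some }t\le1. \tag{14}$$

### Proof of Theorem 1 for α = 2

*Systems with a reactive pair.* If $N=2$, then $\tau<\infty$ a.s. by (12). Let $N\ge3$, and let $E$ be the event that $\tau<\infty$ and the collapse is not total. The probability $\mathbb P_x(E)$ is invariant under dilations of $x$, so we may assume that $x$ has diameter $2L$.

On the event (14), the diameter stays in $(0,4L]$ up to time $1$. So either $E$ occurs by time $1$, or the process reaches a configuration to which Lemma 6 applies, with $4L$ in place of $L$. Hence $\inf_x\mathbb P_x(E)>0$.

Put $\sigma_n=n\wedge\inf\{t:m_t\le1/n\}$. By the strong Markov property and Lévy's zero–one law,
$$\mathbb P_{X_{\sigma_n}}(E)=\mathbb P_x(E\mid\mathcal F_{\sigma_n})\longrightarrow\mathbf 1_E\quad\text{a.s.} \tag{15}$$
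The left side is bounded below by a positive constant, so $\mathbb P_x(E)=1$.

*Systems with no reactive pair.* Put $P=\max_i(b_i)_+$ and $Q=\max_i(-b_i)_+$, so that $2\gamma PQ\le d-2$. The function $\sum_{i<j}b_ib_j$ is affine in each variable. Its minimum on $[-Q,P]^N$ is therefore attained at a vertex, say one with $k$ entries $P$ and $l$ entries $-Q$. If $kl=0$, the value there is nonnegative. Otherwise, by the arithmetic–geometric mean inequality, it is
$$\tbinom k2P^2+\tbinom l2Q^2-klPQ\ \ge\ \big((k-1)(l-1)-kl\big)PQ=-(N-1)PQ .$$
So the dimension (12) of the whole system is at least $(N-1)(d-2\gamma PQ)\ge2$, and total collapse has probability zero.

These two cases apply to every subsystem, so Lemma 5 gives (a). Part (b) follows from (a) and the first case.

The product form of the couplings was used only in the second case. When $d=2$, that case means that all $a_{ij}$ are positive, and then (12) is at least $2$ directly. This gives (c). ∎

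**Remark.** Part (c) fails for $\alpha=2$ and $d\ge3$. Take $a_{ij}\equiv-a$ with $0<a\le(d-2)/2$, and take $N$ so large that the dimension (12) of the whole system is less than $2$. Then $\tau<\infty$ a.s., although no pair is reactive.

### Proof of Theorem 1(b) for α > 2

If no pair is reactive, (a) gives $\tau=\infty$. Assume that both signs are present. Lemma 6 gives $\mathbb P_x(\tau<\infty)>0$.

*The case $d\ge3$.* Almost surely, each path $x^{ij}+B^{ij}$ stays at a positive distance from $0$. Since $2\alpha-2>2$, the function $\min(1,|z|^{2-2\alpha})$ is integrable against the Green function. Hence $\int_0^\infty|F(x+B_t)|^2dt<\infty$ a.s. Choose $Q$ such that this integral is less than $Q$ with positive probability. Applying (G) with $\tilde F=0$, stopped when the integral reaches $Q$, gives $\mathbb P_x(\tau=\infty)>0$.

*The case $d=2$.* Let $\mathfrak d(x)$ be the least distance between particles of opposite sign, and let $\sigma=\inf\{t:\mathfrak d(X_t)\le1\}$. We first show that
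$$\inf_x\mathbb P_x(\sigma<\tau)>0. \tag{16}$$

Decouple the positive particles from the negative ones. By (a), the two resulting systems exist for all time. For $b_i>0>b_j$ write $X^{ij}=W+\xi$, where $W$ is the difference of the displacements of the two barycentres. Under $\tilde{\mathbb P}_x$, the process $W$ is a multiple of a planar Brownian motion and is independent of $\xi$. By (2), $\tilde{\mathbb E}_x|\xi_t|\le C\sqrt t$ for $t\ge1\vee|x^{ij}|^2$. Consequently
$$\tilde{\mathbb P}_x(|X^{ij}_t|\le1)\le\frac C{1+t}\quad\text{for all }t,\qquad \tilde{\mathbb P}_x(|X^{ij}_t|\le1)\ge\frac ct\quad\text{for }t\ge1\vee|x^{ij}|^2 .$$

Let $R\ge2\vee\mathfrak d(x)$ and $T\ge2R^2$, and let $i,j$ attain $\mathfrak d(x)$. The strong Markov property at $\sigma$ gives
$$c\log(T/R^2)\le\tilde{\mathbb E}_x\int_0^T\mathbf 1\{|X^{ij}_t|\le1\}\,dt\le C\,\tilde{\mathbb P}_x(\sigma\le T)\log T .$$
Letting $T\to\infty$ gives $\tilde{\mathbb P}_x(\sigma<\infty)\ge c$. Taking $T=2R^2$ gives $\tilde{\mathbb P}_x(\sigma\le2R^2)\ge c/\log R$.

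Cover the visits to $\{\mathfrak d\le R\}$ before $\sigma$ by successive windows of length $2R^2$, each starting at a visit. By the last bound, the expected number of windows is at most $C\log R$. Summing over $R=2^k$, we obtain
$$\tilde{\mathbb E}_x\int_0^\sigma|F-\tilde F|^2(X_t)\,dt\le C\sum_{k\ge1}2^{k(2-2\alpha)}\,4^kk\le C,$$
because $\alpha>2$. By Markov's inequality, with $\tilde{\mathbb P}_x$-probability at least $c/2$, the time $\sigma$ is finite and this integral is below a fixed constant. Now (G) gives (16).

If $\mathfrak d(x)\le1$, then (14) and Lemma 6 give a uniform positive lower bound on $\mathbb P_x(\tau<\infty)$. Together with (16), this yields $\inf_x\mathbb P_x(\tau<\infty)>0$. The zero–one argument (15) then shows that $\tau<\infty$ a.s. ∎

## 7. Proof of Theorem 2

Solve (1) up to $\tau_1=\tau$. If this time is finite, Theorem 1(a) shows that the left limit exists and that exactly one pair coincides in it. This pair has opposite signs. After the rule is applied, the living particles are distinct, have nonzero charges and are fewer in number.

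Restart (1) with these particles and the increments of their Brownian motions after $\tau_1$. Theorem 1 applies again, conditionally on $\mathcal F_{\tau_1}$. After at most $N-1$ collisions we obtain a global solution adapted to the filtration of $B$.

Any other global solution agrees with this one up to $\tau_1$, by pathwise uniqueness for (1). It therefore has the same first collision and the same state after it. By induction, the two solutions agree for all time.

Finally, for charges $\pm1$ each collision removes one particle of each sign. Applying Theorem 1(b) at time $0$ and after each collision gives the table. ∎
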